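\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newcommand{\EP}{Erd\H os-P\'osa property}
\newcommand{\pw}{{\rm pw}}
\newcommand{\mi}{\preccurlyeq}
\newcommand{\claim}[2]{\begin{equation}\label{#1}
\begin{minipage}[c]{0.85\textwidth}\em #2\end{minipage}\end{equation}}
\newcommand{\case}[1]{\medskip\noindent\emph{#1}}

\title{The edge-\EP{} of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruhn, Heinlein and Joos proved that subcubic trees of pathwidth at least~19 do not have the edge-\EP. We determine the exact threshold: no tree of pathwidth at least~5 has the property, whatever its degrees, while some subcubic tree of pathwidth~4 has it. We deduce that the edge-\EP{} is not closed under taking minors. We also show that it is decidable whether a given tree has the property.
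\end{abstract}

\section{Introduction}

If a graph does not contain many disjoint subgraphs of a certain kind, one hopes that the reason is a small set meeting all of them. Erd\H os and P\'osa~\cite{EP} showed that this is so for cycles. A family $\mathcal F$ has the \emph{\EP} if there is a function $f$ such that, for all $k$, every graph contains $k$ disjoint members of $\mathcal F$, or at most $f(k)$ vertices that meet all its subgraphs in $\mathcal F$. An \emph{$H$-expansion} is a graph that has $H$ as a minor.

\begin{theorem}[Robertson and Seymour \cite{RS5}]
The $H$-expansions have the \EP{} precisely when $H$ is planar.
\end{theorem}

The \emph{edge-\EP} asks instead for $k$ edge-disjoint members or at most $f(k)$ edges. We say that $H$ has this property if its expansions do. Raymond, Sau and Thilikos~\cite{RST} asked whether all planar graphs have it. Cycles~\cite{BHJlong} and $K_4$~\cite{BH} do, but in general the answer is no.

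\begin{theorem}[Bruhn, Heinlein and Joos \cite{BHJ}]
Ladders of length at least~$71$ and subcubic trees of pathwidth at least~$19$ do not have the edge-\EP.
\end{theorem}

Steck and Ulmer~\cite{SU} reduced 71 to 14, and Bruhn and Steck added walls~\cite{BSwall} and subcubic graphs of treewidth at least 2500~\cite{BStw} to the list. We are not aware of a published improvement for trees, where Bruhn, Heinlein and Joos expected the degree restriction to be unnecessary. We remove this restriction and find the optimal constant.

\begin{theorem}\label{main}\mbox{}
\begin{enumerate}[\rm (i)]
\item No tree of pathwidth at least~$5$ has the edge-\EP.
\item There is a subcubic tree of pathwidth~$4$ that has the edge-\EP.
\end{enumerate}
\end{theorem}

Bruhn and Steck~\cite{BSconn} proved that the property passes from a graph to its components, so (i) extends to forests. They point out in~\cite{BStw,BSconn} that it is open whether the property passes to all minors, as the vertex version does. It does not.

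\begin{theorem}\label{notclosed}
There are subcubic trees $T$ and $T'$ such that $T'$ is a minor of $T$, and $T$ has the edge-\EP{} while $T'$ does not.
\end{theorem}

The trees with the property therefore cannot be described by excluded minors. Nevertheless, they can be recognised.

\begin{theorem}\label{decide}
There is an algorithm that decides whether a given tree has the edge-\EP.
\end{theorem}

The negative results use a reduced form of the condensed wall of~\cite{BHJ} (Sections~\ref{sec:wall} and~\ref{sec:five}). Most of the work goes into the positive result. In Section~\ref{sec:chains} we use a theorem of Hashiguchi on automata to make counterexamples periodic, and derive a sufficient condition for the edge-\EP{} that involves only minors. We verify it for a particular tree in Section~\ref{sec:four}. Theorem~\ref{decide} follows in Section~\ref{sec:decide} with the help of Colcombet's theory of cost functions. Throughout, the tree whose expansions we pack has at least one edge.

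\section{A smaller obstruction}\label{sec:wall}

Let $r$ be a positive integer. Let $D^*$ be a rooted tree with a path $P=u_0\ldots u_{2r+1}$ whose inner vertices have degree~2 in $D^*$ and differ from the root. The graph $W(D^*)$ consists of vertices $z_0,\ldots,z_r$ and disjoint copies $D_1,\ldots,D_r$ of $D^*$. For each $j\in[r]$ we join
\begin{itemize}
\item $z_{j-1}$ to $z_j$, to the root of $D_j$, and to $u_1,u_3,\ldots,u_{2r-1}$ in $D_j$;
\item $z_j$ to $u_2,u_4,\ldots,u_{2r}$ in $D_j$.
\end{itemize}
This is a condensed wall in which pendant trees take over the role of the two terminals that meet all rows. The next two observations parallel those in~\cite{BHJ}.

If fewer than $r$ edges are deleted, then for some $j$ all edges incident with $D_j$ survive, and so does $z_{j-1}z_j$. For every $i$, moreover, one of the $r$ paths $z_{i-1}u_{2h-1}u_{2h}z_i$ survives.

\begin{observation}\label{nohit}
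After the deletion of fewer than $r$ edges, $W(D^*)$ contains a $z_0$--$z_r$-path and a copy of $D^*$ that is disjoint from the path and whose root is adjacent to it.
\end{observation}

On the other hand, the edge $z_{j-1}z_j$ is the only $z_{j-1}$--$z_j$-path that uses no edge of $P$ in $D_j$. Suppose that three edge-disjoint connected subgraphs each contain $z_0$ and a copy of $P$, and let $j$ be the least index of these copies. Then two of the subgraphs need the edge $z_{j-1}z_j$. The same reasoning applies to $z_r$.

\begin{observation}\label{nofive}
Let $G$ arise from $W(D^*)$ by attaching two disjoint graphs, one at $z_0$ and one at $z_r$. Then $G$ has no five edge-disjoint connected subgraphs that each contain a copy of $P$ and one of $z_0,z_r$.
\end{observation}

\section{Trees of pathwidth at least 5}\label{sec:five}

\subsection{Spiders and pathwidth}

\begin{lemma}[Ellis, Sudborough and Turner \cite{EST}]\label{pw}
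For $p\ge1$, a tree $T$ has pathwidth at least $p+1$ if and only if $T-v$ has three components of pathwidth at least $p$ for some vertex $v$.
\end{lemma}

In particular, deleting a path from a tree lowers the pathwidth by at most one. A \emph{$j$-spider} is $K_{1,j}$ with every edge subdivided once. For a tree $D$, let $\sigma(D)$ be the largest $j$ such that $D$ has a $j$-spider as a minor. If $\sigma(D)\ge3$, this is the number of leaves of the \emph{derived tree}, which arises from $D$ by deleting all leaves. For a rooted tree $D$, let $\lambda(D)$ be the largest number of pairwise incomparable vertices that each have a child. We always root a component of $T-x$ at the neighbour of $x$.

At most one leg of a spider leads towards the root, so $\sigma(D)\le\lambda(D)+1$. Also, $\sigma(D)\ge\lambda(D)$ if $\lambda(D)\ge2$. By Lemma~\ref{pw}, a tree of pathwidth at least~3 has a vertex with a 3-spider in three different directions, and thus has a 6-spider as a minor. Call $D$ \emph{small} if $\lambda(D)\le4$. We obtain:

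\begin{observation}\label{small}
Small trees have pathwidth at most~$2$.
\end{observation}

\subsection{Decomposing the tree}

Fix a tree $T$ with $\pw(T)\ge5$ and a positive integer $r$. Let $U$ be a minimal non-empty subtree such that all components of $T-U$ are small. By Observation~\ref{small}, $U$ is not a path, so it has $t\ge3$ leaves. For the $i$th leaf, let $w_i$ be the nearest vertex of degree at least~3 in $U$, and let $T_i$ be the component of $T-w_i$ that contains the leaf. The trees $T_1,\ldots,T_t$ are disjoint, and $\lambda(T_i)\ge5$ by the minimality of $U$. Choose $i$ with $s:=\sigma(T_i)$ minimal, and put $D=T_i$ and $w=w_i$.

The derived tree of $D$ has $s\ge5$ leaves. If it has two vertices of degree at least~3, choose an edge on the path between them. Otherwise it is a subdivided star. In that case we split its centre in $D$ into two adjacent vertices that each keep at least two rays of the star, and choose the new edge. Let $D^*$ be obtained by replacing the chosen edge with a path $P$ of length $2r+1$, and root it so that it contracts to the rooted tree $D$. Then
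\claim{half}{every subtree $F$ of $D^*$ with $\sigma(F)\ge s$ contains $P$, and $\pw(D^*)\le3$.}
Indeed, deleting an edge of $P$ leaves two trees whose derived trees have at most $(s-2)+1$ leaves each. If we split a vertex, then the components of $D^*-P$ are caterpillars, so $\pw(D^*)\le2$. If not, we only subdivided an edge between two non-leaves. Then the path in $D^*$ corresponding to $U\cap D$ still leaves only small components, and Observation~\ref{small} applies.

\subsection{The construction}

We build a graph $G$ from $T-D$ as follows.
\begin{enumerate}[(C1)]
\item Replace every edge between two non-leaves of $T$ by $r$ internally disjoint paths of length~2, and every leaf of $T$ by $r$ copies.
\item Split $w$ into $z_0$ and $z_r$, where $z_r$ takes the paths that replace one edge of $U-D$ at $w$, and $z_0$ takes all other edges at $w$.
\item Insert $W(D^*)$ between $z_0$ and $z_r$.
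\end{enumerate}
Let $U^*$ be the tree obtained from $U-D$ by replacing $w$ with the path $z_0\ldots z_r$ accordingly. It has $t-1$ leaves. Every component of $G-V(U^*)$ attaches to one vertex of $U^*$ or to two adjacent ones. Hence
\claim{convex}{a connected subgraph of $G$ that contains two vertices of $U^*$ contains all vertices between them in $U^*$.}

\begin{proof}[Proof of Theorem~\ref{main}\,(i)]
By Observation~\ref{nohit}, no set of fewer than $r$ edges meets all $T$-expansions in $G$. As $r$ is arbitrary, it suffices by Observation~\ref{nofive} to show that every minimal $T$-expansion $M\subseteq G$ contains a copy of $P$ and one of $z_0,z_r$. Note that $M$ is a tree. Let $M_i$ be the subtree formed by the branch sets of $T_i$.

Let $C$ be a component of $G-V(U^*)$ that stems from a small component of $T-U$, and let $x$ be its neighbour in $U^*$. We claim that
\claim{nospider}{no $5$-spider minor has all its legs in $C$ and $x$ in its central branch set.}
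Each leg would contain an edge of $C$, and thus a non-leaf of $T$. If one of these five vertices were an ancestor of another, it would separate the latter from $x$. So they are incomparable, which contradicts smallness. This proves~\eqref{nospider}.

Suppose that $M$ contains no copy of $P$, and that some $M_i$ avoids $U^*$. By~\eqref{half} and the choice of $s$, it does not lie in a copy of $D^*$. So it lies in a component $C$ as above. If $x\in M$, then $\lambda(T_i)\ge5$ contradicts~\eqref{nospider}, as $M-M_i$ is connected. If $x\notin M$, then $C$ contains $M$ and hence a 6-spider minor. Connecting $x$ to its centre costs at most one leg, again contrary to~\eqref{nospider}.

Thus, if $M$ contains no copy of $P$, we can pick a vertex of $U^*$ in each $M_i$. As $M-M_i$ is connected, \eqref{convex} shows that none of these $t$ vertices lies between two others. This is impossible in a tree with $t-1$ leaves. So $M$ contains a copy of~$P$.

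Finally, suppose that $M$ avoids $z_0$ and $z_r$. Then $M\subseteq W(D^*)$, and the vertices $z_j$ in $M$ lie on one path of $M$. With~\eqref{half} we get $\pw(M)\le4$, a contradiction.
\end{proof}

\section{Chains}\label{sec:chains}

\subsection{Stable trees}

A \emph{rooted graph} comes with a list of distinct \emph{terminals}. We write $J\mi G$ if $J$ is a minor of $G$ such that the branch set of the $i$th terminal of $J$ contains the $i$th terminal of $G$. To \emph{glue} rooted graphs, we take their disjoint union, identify some terminals of different graphs, and then forget some terminals. Parallel edges are kept.

A \emph{layer} is a rooted graph with \emph{left terminals} $l_1,\ldots,l_p$, \emph{right terminals} $r_1,\ldots,r_p$ and a set of further terminals, its \emph{apices}. The product $AB$ identifies the right terminals of $A$ with the left terminals of $B$, and the apices of $A$ with those of $B$. A power $A^m$ is a \emph{chain}. A \emph{linkage} in a layer consists of $p$ disjoint paths, the \emph{tracks}, that run from left to right and avoid the apices. It is \emph{straight} if it joins each $l_i$ to $r_i$. If $A$ has a linkage, then $A^{p!}$ has a straight one.

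A layer $A$ with $p\ge1$ is \emph{joined} if, after deleting the apices, all left and right terminals lie in one \emph{main component}, and this component has a neighbour of every apex. Then $A^\flat$ consists of the main component, the apices, and all edges incident with the main component. We call $A$ \emph{proper} if $A=A^\flat$.

An \emph{$N$-fan} consists of a path $P$ on $2N$ non-terminals and two further vertices, the \emph{hubs}, that are adjacent to all of $P$, where the inner vertices of $P$ have no other neighbours. To \emph{cut} the fan is to delete the middle edge of $P$.

A tree $H$ is \emph{stable} if the following holds for some $N$.
\begin{quote}
Let $K$ be a proper layer none of whose powers has an $H$-minor. Let $K'$ arise by cutting an $N$-fan whose hubs are not apices, and assume that $K'$ has a linkage. If $H\mi X\cup K^m$, where $X$ is any graph glued to the terminals of the chain, then $H\mi X\cup(K')^j$ for some $j$.
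\end{quote}
We prove the following theorem in the course of this section.

\begin{theorem}\label{stable}
Every stable tree has the edge-\EP.
\end{theorem}

\subsection{Periodic counterexamples}

We work with sequences of graphs. To avoid passing to subsequences, we fix a non-principal ultrafilter on $\mathbb N$. Graphs, edge sets and exponents may now depend on a hidden index $n$, and a statement holds if the set of $n$ for which it is true lies in the ultrafilter. The words \emph{bounded} and \emph{unbounded} are understood in this way, and \emph{fixed} means independent of $n$. A choice among boundedly many options can always be taken to be fixed. The number of terminals is fixed.

A \emph{pattern} of $G$ is a fixed simple rooted graph $J\mi G$. It is \emph{robust} if, for every fixed $b$, it survives the deletion of any $b$ edges. It is \emph{packable} if it is a pattern of unboundedly many edge-disjoint subgraphs. Rooted graphs with a given number of terminals are well-quasi-ordered by $\mi$, by the labelled graph minor theorem~\cite{RS23}. Hence any fixed $\mi$-upward closed property of $G$ already holds for some pattern of $G$. We use this freely.

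\begin{observation}\label{glue}
Let $G$ be glued from a fixed number of parts, and let $J$ be a pattern of $G$ with at most $s$ non-terminals. Then the parts have patterns with at most $s$ non-terminals that glue to a graph with $J$ as a minor. If $J$ is robust, these can be chosen robust.
\end{observation}
\begin{proof}
Restrict the branch sets to a part, and divide those that contain terminals of the part into connected sets with one terminal each. Only finitely many patterns can arise. If $J$ is robust, first destroy all of them that are not robust by deleting boundedly many edges.
\end{proof}

Conversely, robust patterns glue to robust ones, and packable patterns to packable ones.

Bounded graphs have \emph{depth}~0. A graph has depth at most $d+1$ if it is glued from a fixed number of graphs of depth at most $d$ and chains $A^m$ with $A$ of depth at most $d$. To \emph{regroup} $A^m$ is to write it as $(A^c)^{\lfloor m/c\rfloor}$ times a fixed power of $A$, where $c$ is fixed.

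A \emph{distance automaton} is a non-deterministic finite automaton whose transitions cost 0 or 1. The cost of an accepted word is the least cost of an accepting run.

\begin{theorem}[Hashiguchi \cite{Has}; see also \cite{Kir}]\label{hashi}
If the words accepted by a distance automaton have unbounded cost, then there is an expression $E(n)$, built from letters by concatenation and (nested) $n$th powers, such that the accepted words among $E(1),E(2),\ldots$ have unbounded cost.
\end{theorem}

\begin{lemma}\label{periodic}
If a tree $H$ does not have the edge-\EP, then $H$ is robust but not packable in some simple graph of finite depth.
\end{lemma}
\begin{proof}
For some $k$, there are graphs without $k$ edge-disjoint $H$-expansions that need arbitrarily large hitting sets. A graph that excludes a forest $F$ as a minor has pathwidth at most $|F|-2$, see~\cite{BRST}. So these graphs have pathwidth at most some fixed $w$.

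Up to isolated vertices, such graphs are described by words whose letters act on $w+1$ registers holding distinct vertices. A letter either puts a new vertex into a register or joins the vertices in two registers. Every word describes a layer, whose apices are the vertices that are never replaced, and powers of words describe chains. By Courcelle's theorem~\cite{Cou}, properties expressible in monadic second-order logic with edge sets define regular languages. So there is a distance automaton that checks that the graph is simple and has no $k$ edge-disjoint $H$-expansions, guesses an edge set at cost~1 per edge, and checks that this set meets all $H$-expansions. Apply Theorem~\ref{hashi}, and take a subsequence whose costs tend to infinity.
\end{proof}

\subsection{Some preparation}

\begin{lemma}\label{closure}
The following do not increase the depth of $G$: making boundedly many vertices terminals; deleting boundedly many edges; and, for sets $S,U$ of terminals, splitting $G$ along $S$ into the part formed by $S$ and the components of $G-S$ that meet $U$ (with their incident edges), and the remaining part.
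\end{lemma}
\begin{proof}
We use induction on the depth. For the first two operations, cut each chain before and after the copies concerned. For the third, it suffices to treat a chain $A^m$ with $m$ unbounded. After cutting off the end copies, $S$ contains only apices. The side to which a vertex between the copies $i$ and $i+1$ belongs depends only on which terminals are connected in $A^i-S$ and in $A^{m-i}-S$. This is periodic in $i$ with bounded period, except boundedly close to the ends. After regrouping and cutting off further copies, all copies therefore split in the same way.
\end{proof}

The next lemma is an application of the standard decomposition of integral flows.

\begin{lemma}\label{pack}
If a layer has a linkage after the deletion of any bounded edge set, then it has unboundedly many edge-disjoint linkages that all induce the same permutation.
\end{lemma}
\begin{proof}
Fix $k$, delete the apices, and give the vertices capacity $k$ and the edges capacity~1. A left--right cut contains $p$ vertices or unboundedly many edges, so there is an integral flow of value $pk$. Orient its edges, and add loops until every non-terminal has in- and outdegree $k$. The bipartite graph between tails and heads is $k$-regular, and thus splits into $k$ perfect matchings. Each of them contains a linkage, and at least $k/p!$ of these induce the same permutation.
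\end{proof}

Call a chain $L^m$ \emph{tidy} if $m$ is unbounded, $L$ has a straight linkage, and $L$ is proper or has $p=0$.

\begin{lemma}\label{recut}
Let $A$ be a layer of depth at most $d$, and let $m$ be unbounded. Let $q$ be maximal such that every fixed power of $A$ has $q$ disjoint left--right paths avoiding the apices. Then $A^m$ is glued from a graph of depth at most $d$ and tidy chains whose layers have depth at most $d$ and at most $q$ tracks. These chains contain no left or right terminal of $A^m$. If, in each fixed power, $q$ such paths exist even after deleting any bounded edge set, then the straight linkages of the new layers can be taken to be packable.
\end{lemma}
\begin{proof}
By Menger's theorem, some fixed power $A^j$ has $q$ vertices $S$ that, together with the apices, separate left from right. Mark translates of $S$ at intervals of $j+1$ copies, staying away from the ends of $A^m$. The part between two consecutive translates is a layer $L$, of depth at most $d$ by Lemma~\ref{closure}. Any $q$ disjoint paths across $A^{2j+1}$ yield a linkage of $L$. Regrouping by $q!$ makes it straight, and under the last assumption also packable, by Lemma~\ref{pack}. Finally split $L$ along its apices into the components that contain tracks, each with its adjacent apices, and the rest.
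\end{proof}

Fix $s$. Let $\pi(A)$ be the set of patterns of a layer $A$ with at most $s$ non-terminals, and let $\rho(A)$ be the set of robust ones among them. Choose a bounded edge set $Y$ such that $A^-:=A-Y$ satisfies $\pi(A^-)=\rho(A)$. By Observation~\ref{glue}, $\pi(AB)$ depends only on $\pi(A)$ and $\pi(B)$, and does so monotonically. This defines a finite semigroup, in which also $\rho(AB)=\rho(A)\rho(B)$. After regrouping we may thus assume that $A$ is \emph{idempotent}, by which we mean that $\pi(A)$ and $\rho(A)$ are. The next lemma is a form of the stabilisation argument for distance automata; see Simon~\cite{Sim}.

\begin{lemma}\label{clean}
Let $A$ be idempotent. Let $G'$ arise from $A^m$ by deleting subsets of $Y$ from some copies of $A$, while unboundedly many copies stay intact. Then $\rho(G')=\rho(A^m)$.
\end{lemma}
\begin{proof}
We have $\rho(G')\subseteq\rho(A^m)\subseteq\pi(A^-A^{m-2}A^-)=\rho(A)\pi(A)\rho(A)$. If we delete boundedly many edges from $G'$, then some inner copy stays intact and every copy keeps the patterns in $\rho(A)$. So $\rho(A)\pi(A)\rho(A)\subseteq\rho(G')$.
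\end{proof}

\begin{lemma}\label{decomp}
Let $J$ be a robust pattern of a graph $G$ of finite depth. Then $J$ is a pattern of a subgraph of $G$ that is glued from a fixed number of single vertices and tidy chains, whose layers have finite depth and packable straight linkages.
\end{lemma}
\begin{proof}
We use induction on the depth. For depth~0, delete all edges. By Observation~\ref{glue} we may then assume that $G=A^m$, where $m$ is even and unbounded, and $A$ is idempotent for some $s$ that bounds the number of non-terminals of $J$. By Lemma~\ref{clean}, $J$ is robust in $(A^-A)^{m/2}$. Let $q$ be the largest number of disjoint left--right paths in $A^-$ that avoid the apices. As $\rho(A)$ is idempotent, every fixed power of $A^-$ has $q$ such paths robustly. Apply Lemma~\ref{recut} to $A^-A$. Then apply Observation~\ref{glue} and induction to the part of smaller depth.
\end{proof}

\subsection{Harmless patterns}

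In a tidy chain, different expansions can use different copies of the layer for their complicated parts. The danger is that one expansion blocks the tracks of the others, as in Section~\ref{sec:wall}. We show that cutting fans removes this danger.

Fix $N$, and let $G$ be a rooted graph with a specified set $Z$ of terminals. A \emph{demand} declares each terminal to be a \emph{source}, a \emph{sink}, \emph{free} or \emph{closed}, where there are as many sources as sinks and all of $Z$ is closed. A \emph{flow} for it is a set of disjoint paths that match the sources with the sinks and avoid the closed terminals. The patterns without non-terminals determine which demands have a flow. A demand is \emph{robust} if it has a flow after the deletion of any bounded edge set.

If $G$ is glued from parts, a flow induces a demand on each part. A terminal of the part is a source if, within the part, the flow only leaves it; a sink if the flow only enters it; free if it does both; and closed otherwise. Any flows for the induced demands together contain a flow for the original one. As in Observation~\ref{glue}, a robust demand splits into robust demands. In a part, the specified terminals are those in $Z$.

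A pattern $J$ of $G$ is \emph{full} if it has a flow for every robust demand of $G$. It is \emph{harmless} if it is a pattern of a subgraph $K$ such that every robust demand of $G$ is robust in $G-E(K)$. We allow two \emph{moves}:
\begin{enumerate}[(M1)]
\item replace $J$ by a pattern $J'$ of $G$ with $J\mi J'$;
\item cut an $N$-fan of $J$ whose hubs are not in $Z$, provided that the result is full.
\end{enumerate}

\begin{lemma}\label{block}
If $G$ has finite depth, then every full pattern $J$ of $G$ can be turned into a harmless one by finitely many moves.
\end{lemma}
\begin{proof}
We use induction on the depth. At depth~0 no robust demand has a source, so there is nothing to prove. Next,
\claim{parts}{if $G$ is glued from parts for which the lemma holds, then it holds for $G$.}
Indeed, by Observation~\ref{glue} and (M1) we may assume that $J$ is glued from full patterns of the parts. Full patterns glue to full ones, so a move in a part is a move in $G$. Likewise, harmless patterns glue to harmless ones.

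By~\eqref{parts} and Lemma~\ref{recut}, we may assume that $G=A^m$ is tidy, that $A$ has smaller depth and is idempotent for $s=0$, and that $Z$ consists of apices. We use a second induction on the number $p$ of tracks. As $A$ has a straight linkage, the set of patterns of $A^c$ of a given size grows with $c$, and it stays constant once it repeats. So $J$ is a pattern of $A^c$ for all large fixed $c$. If $p=0$, then $J$ is harmless, since a flow uses boundedly many copies of $A$, and unboundedly many parallel copies remain. So let $p\ge1$, and let $a$ be the number of apices outside $Z$.

We shall use that
\claim{univ}{if a layer $B$ is joined and has a linkage, then $B^c$ has a flow for every demand, for all large fixed $c$.}
Otherwise, once the closed terminals are deleted, a set $S$ with fewer vertices than there are sources separates the sources from the sinks. The main component of some inner copy avoids $S$. The sources are connected to it disjointly, by parts of tracks or by edges, so $S$ misses one of these connections. The same holds for the sinks, which is a contradiction. This proves~\eqref{univ}.

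In the first two cases below we find, assuming $p!\mid m$, a full and harmless pattern $U$ with a straight linkage. This suffices. For general $m$, write $G=A^cA^{m-c}$ with $p!\mid m-c$, and take $U$ in the second factor. Then $J\mi J_1U$ for a full pattern $J_1$ of $A^c$, which can be made harmless by induction.

\case{Case 1: $A^-$ has a linkage.}
By Lemma~\ref{pack}, $A$ has unboundedly many edge-disjoint linkages with the same permutation. Delete their edges. We claim that restoring boundedly many of them gives a joined layer. Any given non-apex vertex can be connected to a left terminal, avoiding the apices, by restoring one linkage. As $A$ is proper, we can therefore merge two components that contain terminals by restoring at most three linkages: one for each end of a suitable edge and one for the edge itself. One more linkage for each apex proves the claim.

So $A$ splits into edge-disjoint layers $A_1$ and $A_2$, where $A_1$ is joined and both contain unboundedly many of the linkages. By~\eqref{univ}, the subgraph $A_1^cA_2^{m-c}$ has flows for all demands. It also has a straight linkage. Let $U$ be a pattern of it with these properties. If we delete boundedly many edges from the complement $A_2^cA_1^{m-c}$, then $c$ consecutive copies of $A_1$ stay intact and every copy keeps a linkage. So all demands are robust there, and $U$ is harmless.

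\case{Case 2: $A^-$ has no linkage, and $p+a\le2$.}
We first show that
\claim{thin}{every robust demand of $G$ has a flow in $(A^-)^m$.}
Let $S$ be a set of fewer than $p$ vertices that, with the apices, separates left from right in $A^-$. Take a flow in $A^-A^{m-2}A^-$. If it uses no edge between the two copies of $S$, we are done. Otherwise $p=2$ and $a=0$, and it uses just one path there, which joins the two copies of the single vertex in $S$. Removing this middle part leaves a flow in $A^-$. Idempotence gives~\eqref{thin}.

Moves applied to a pattern of $A$ preserve the existence of a linkage. Indeed, fewer than $p$ vertices together with the $a$ apices outside $Z$ cannot cover both hubs, and either hub bypasses the deleted edge. By induction, $A$ thus has a subgraph $K$ with a linkage and with flows for all robust demands of $A$, such that these demands stay robust in $A-E(K)$. A flow as in~\eqref{thin} induces robust demands on all copies of $A$. Hence every robust demand of $G$ has a flow in $K^m$ and is robust in $(A-E(K))^m$. We take for $U$ a suitable pattern of $K^m$.

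\case{Case 3: $A^-$ has no linkage, and $p+a\ge3$.}
Fix a straight linkage of $A$. Call two tracks, or a track and an apex, \emph{neighbours} if some path joins them whose interior avoids all tracks and apices. As $A$ is proper and $p+a\ge3$, some track, say the $t$th, has two neighbours among the other tracks and the apices outside $Z$.

In each of $2N$ non-consecutive copies of $A$, contract track $t$ and the interiors of the two connecting paths to a vertex. Contract the parts of track $t$ in between to edges, and the interior of each chosen neighbouring track to a vertex. This gives a pattern $F$ with a straight linkage whose track $t$ contains the path of an $N$-fan, with hubs outside $Z$. Let $F'$ arise by cutting this fan. Let $J^+$ be a pattern of $A^c$ that contains, as minors, $J$ and all patterns of $A^c$ without non-terminals. By (M1) we may replace $J$ by $J^+FJ^+$.

Choose $Y_0\subseteq Y$ minimal such that $A-Y_0$ has no linkage. Ignoring the apices, $A-Y_0$ has $p-1$ disjoint left--right paths and a separator of size $p-1$. We claim that
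\claim{isfull}{$J^+F'J^+$ is full.}
Consider a robust demand with $h$ sources, and let $I$ be the layer whose only edges are $l_ir_i$ for $i\ne t$. It suffices to find a flow in $A^cIA^c$. Suppose that a set $S$ of fewer than $h$ vertices separates the sources from the sinks, once the closed terminals are deleted. Choose main components $C$ and $C'$ of inner copies of $A$, left and right of $I$, that avoid $S$. As in the proof of~\eqref{univ}, one of them is reached from a source and one reaches a sink. By symmetry, let $C$ be the former and $C'$ the latter. Then $S$ contains every apex that is not closed. It also meets the $p-1$ tracks between $C$ and $C'$, the track from $C$ to each left sink, and the track from each right source to $C'$.

On the other hand, the demand has a flow in $G$ after $Y_0$ is deleted from one inner copy. Each of its $h$ paths contains an apex, meets the separator of size $p-1$ in that copy, ends in a left sink, or starts in a right source. So $|S|\ge h$. This contradiction proves~\eqref{isfull}, and we may apply (M2).

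Put $B=A^c(A-Y_0)A^c$. By~\eqref{univ}, the left terminals other than $l_t$ can be linked in $B$ to the right terminals other than $r_t$, avoiding all further terminals. Let $G'=A^{c_1}B^{m'}A^{c_2}\subseteq G$, where $c_1,c_2$ are large and fixed and $p!\mid m'$. Then $J^+F'J^+$ is a pattern of $G'$: place the two halves of the cut fan in $A^{c_1}$ and $A^{c_2}$, and run the other tracks through $B^{m'}$. By Lemma~\ref{clean}, $G'$ has the same robust demands as $G$. By Lemma~\ref{recut}, \eqref{parts} and the induction on $p$, the lemma holds for $G'$. This finishes the proof.
\end{proof}

\subsection{Finding a packing}

From now on, $Z$ is the set of apices of the layer under consideration.

\begin{lemma}\label{harmpack}
Let $L$ have a packable straight linkage, let $m$ be unbounded, and let $K$ be a harmless pattern of $L$. Then $K^j$ is packable in $L^m$ for every fixed $j$.
\end{lemma}
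\begin{proof}
Fix $k$. By Lemma~\ref{pack}, $L$ contains an expansion of $K$ and $k$ linkages with a common permutation, all edge-disjoint. We build $k$ subgraphs. Among the first $j+(k-1)jp!$ copies of $L$, the $i$th subgraph uses the expansion of $K$ in the $j$ copies that follow the first $(i-1)jp!$, and the $i$th linkage elsewhere. In all later copies we use $k$ edge-disjoint straight linkages.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Suppose that the stable tree $H$ does not have the property. Take $G$ from Lemma~\ref{periodic}, apply Lemma~\ref{decomp} to $H$, and choose patterns of the parts that together have an $H$-minor. We replace these patterns one at a time by packable ones, while keeping an $H$-minor. Then $H$ is packable in $G$, a contradiction.

Every pattern of a single vertex or of a tidy chain with $p=0$ is packable. So consider a part $L^m$ with $L$ proper, and let $X$ be the union of the current patterns of the other parts. Call a layer $K$ \emph{good} if it is joined and $H\mi X\cup(K^\flat)^j$ for some $j$. This property is upward closed and holds for $L$, so some full pattern of $L$ is good.

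The move (M2) preserves goodness. This is clear if the fan lies outside the main component. Otherwise it follows from stability, because a full pattern has a linkage, and because an $H$-minor in a power of a pattern of $L$ would make $H$ packable. By Lemma~\ref{block} there is thus a good harmless pattern $K$. By Lemma~\ref{harmpack} we may use $K^j$.
\end{proof}

\section{A tree of pathwidth 4}\label{sec:four}

We return to single graphs. The \emph{skeleton} is the tree with four \emph{junctions} $v,v_1,v_2,v_3$, in which $v$ is joined to each $v_i$ by a path of length~7, an \emph{inner arm}, and two further paths of length~3, the \emph{outer arms}, start at each $v_i$. Let $T$ be obtained by attaching a \emph{leg}, a path of length~2, at every vertex that is not a junction. We think of $v$ as the top of $T$, and call the components of $T-v$ its \emph{branches}. Each arm with its legs, but without junctions, has pathwidth~2. So $\pw(T)=4$ by Lemma~\ref{pw}. The main lemma of this section is:

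\begin{lemma}\label{Tstable}
The tree $T$ is stable.
\end{lemma}

With Theorem~\ref{stable} it gives Theorem~\ref{main}\,(ii). Before proving it, we deduce Theorem~\ref{notclosed}.

\begin{proof}[Proof of Theorem~\ref{notclosed}]
Let $T'$ arise from $T$ by replacing the branch of $v_3$ with the binary tree $D$ of height~2, whose root is adjacent to $v$. This is a minor of $T$. Let $D^*$ be obtained from $D$ by replacing an edge at the root with $P$. Apply (C1)--(C3) to $T'$, with $w=v$ and with the remaining skeleton as $U$. By Observation~\ref{nohit}, at least $r$ edges are needed to meet all subdivisions of $T'$ in the resulting graph $G$.

Let $M$ be such a subdivision. The components of $G-V(U^*)$ are single vertices, stars and copies of $D^*$, so none contains a 3-spider. Hence the images of the four outer arms, with their legs and without their junctions, each contain a vertex of $U^*$. By~\eqref{convex}, none of these four vertices lies between two others. So they lie on the four outer arms of $U^*$, and the junctions $v_1,v_2$ of $T'$ are mapped onto the vertices $v_1,v_2$ of $U^*$. The $v_1$--$v_2$-path in $M$ contains all vertices of $U^*$ between them, including $z_0$. The image of $D$ is attached to the interior of this path, and therefore avoids $U^*$. As it has two vertices of degree~3, it lies in a copy of $D^*$ and contains $P$. By Observation~\ref{nofive}, $T'$ does not have the edge-\EP.
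\end{proof}

\subsection{Legs and combs}

A \emph{model} is a subdivision of the skeleton with legs at distinct non-junctions, at least six on each inner arm and at least three on each outer arm. A graph has a $T$-minor if and only if it contains a model. Unless we say otherwise, models have no surplus legs, and each outer arm ends at its last leg.

Put $N=|T|+50$, and let $K$, $K'$ and $X$ be as in the definition of stability. Let $P$ be the path of the fan, $z,z'$ its hubs, and $e$ the deleted edge. Let $M$ be a model in $X\cup K^m$. Recall that
\claim{noT}{no power of $K$ contains a model.}

Given a linkage, a \emph{leg at a track} is a path of length~2 that starts on the track and otherwise avoids the linkage and the apices. A \emph{comb at a track} is such a path of any length, together with legs at three of its vertices off the track; these also avoid the linkage and the apices. Whatever legs, combs and paths between neighbours (as in Case~3 above) a linkage has, a high power of the layer offers them as often as we like, and in any order along the tracks. We claim that
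\claim{hub}{some linkage of $K'$ has a leg, and if some linkage of $K'$ avoids a hub, then $K'$ has a comb.}
Shortcut the tracks to induced paths. They then contain at most six vertices of $P$, so a hub on a track has a leg in $P$. If $z$ is not on a track, take a shortest path from the linkage to $z$ in $K'-Z$. It contains at most one vertex of $P$. Give $z$ a leg in $P$, and continue the path to the two middle vertices of an unused subpath of $P-e$ on six vertices. This is a comb, and it contains a leg. This proves~\eqref{hub}.

\begin{lemma}\label{cases}
Either $p=2$ and $Z=\emptyset$, or $p=1$ and $|Z|\le3$. If some power of $K$ has a comb, then $p=1$ and $Z=\emptyset$.
\end{lemma}
\begin{proof}
In all other cases we contradict~\eqref{noT}. Let $W$ be a track with legs. If $p\ge3$, or if $p=2$ and $Z\ne\emptyset$, choose a neighbouring track $W'$, and a third track or apex that is a neighbour of $W$ or $W'$. A long stretch of $W\cup W'$ contains a branch: put the junction on $W'$, and lead its arms to three disjoint pieces of $W$. Join the upper ends of three such branches to the third track or apex.

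If $p=1$ and $|Z|\ge4$, use four apices as junctions and nine pieces of $W$ as arms. Finally, a long stretch of a track with combs contains a branch, and three of these can be joined to any neighbour of the track.
\end{proof}

\subsection{Rebuilding the whole chain}

We first prove Lemma~\ref{Tstable} in the following two situations, in both of which $Z=\emptyset$:
\begin{enumerate}[(a)]
\item $p=1$ and $K'$ has a comb;
\item $p=2$ and some linkage of $K'$ has legs at both tracks.
\end{enumerate}

Add a large even number of copies of $K'$ at both ends of $K^m$, and stretch $M$ along the new tracks. Trim legs that become too long. If an outer arm now runs along a new track, end it early, using legs of that track. If an inner arm does, give it six surplus legs on each half of that track. Count the outer half of the new copies as part of $X$, and let $C$ be the remaining chain, regarded as a power of $K$. Then
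\claim{ports}{$M$ meets the terminals of $C$ only in \emph{ports}: vertices at which an inner arm passes between $X$ and $C$, with six legs on either side.}
It remains to replace $M\cap C$ by a subgraph of a power of $K'$.

\case{Situation (a).}
Suppose that the top junction $v$ of $M$ lies in $C$, and let $M_0$ be its component in $M\cap C$. By~\eqref{noT}, $M_0$ contains a port, say the left terminal. Take any track of $C$, and replace its segment up to its last vertex in $M_0$ by a path in $M_0$. The new track misses a component of $M_0-v$. That component contains no port, so it is an entire branch, attached to the track through $v$. Three copies of this configuration contain a model, contrary to~\eqref{noT}.

So $M\cap C$ is either a part of an inner arm between the two ports, or it has at most two components, each consisting of a port and everything below it. The former is replaced by the track. Each of the latter is replaced by a stretch of the track with a comb and three legs.

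\case{Situation (b).}
The powers of $K'$ contain a long subdivided ladder, whose rails are the tracks and carry legs.

Assume first that no junction lies in $C$. Then $M\cap C$ consists of at most two paths between ports, with legs. The ladder realises any single such path, and two of the three pairings of its four ends. If $M$ uses the third pairing, join instead the upper end of each path to the lower end of the other. If the paths lie on different arms, this exchanges the lower parts of two branches. If they lie on the same arm, it shortens that arm and creates a cycle, which we discard. By~\eqref{ports}, enough legs remain.

Now let $x$ be a junction in $C$. Let $D_x$ consist of $x$ and the initial segments of its three arms, with their legs. Here we take all of an outer arm, we stop just before the first port, and we divide an inner arm that lies entirely in $C$ between its ends so that each gets three legs. The trees $D_x$ are disjoint, and each has at least three legs on each arm. We claim that
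\claim{separates}{$D_x$ separates the left terminals of $C$ from the right terminals.}
If not, contract $D_x$ and apply Menger's theorem. We obtain a linkage in which at most one track meets $D_x$, and does so in a path. If no track meets $D_x$, connect $D_x$ to the linkage by a shortest path. In both cases one arm of $D_x$ is untouched and yields a comb. This contradicts Lemma~\ref{cases} and proves~\eqref{separates}.

Being disjoint and connected, these separators are linearly ordered, so that each separates the left terminals and its predecessors from the right terminals and its successors. Thus only the first has arms to left ports, only the last has arms to right ports, and only consecutive ones are joined by an arm within $C$. Any other component of $M\cap C$ joins the two left ports or the two right ports, and is replaced by a rung.

At each junction at most two arms lead to the left and at most two to the right. We assign directions to the outer arms so that this remains true. A stretch of the ladder contains a junction with two arms to one side and one arm to the other, all with legs, and a single arm can change rails. So we can place the junctions in the ladder in their given order.

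\subsection{Rebuilding one layer}

By Lemma~\ref{cases} we may now assume that $K'$ has no comb, and that no linkage of $K'$ has legs at two tracks. Take a linkage of $K'$ with induced tracks. By~\eqref{hub} it contains both hubs. As each hub has a leg, they lie on the same track, say with $z$ first. Let $Q$ be the component of $K-Z-\{z,z'\}$ that contains $P$. Then
\claim{Qfree}{the linkage meets $Q$ only between $z$ and $z'$.}
Otherwise, take a shortest path in $Q$ from $P$ to the rest of the linkage. If it ends before $z$ or after $z'$, we can reroute the track to avoid a hub, contrary to~\eqref{hub}. If it ends on the other track, we join $z$ to $z'$ through an inner vertex of $P$ and find legs at both tracks. This proves~\eqref{Qfree}. In particular, $Q$ contains no terminal, and we may let the track pass from $z$ to $z'$ through any one vertex of $P$.

Consider a copy of $K$ in which $M$ uses $e$. Call a vertex of $P$ \emph{special} if it is an end of $P$ or a junction, lies in a leg, or is adjacent in $M$ to a hub. There are at most $|T|+8$ special vertices. We may slide them along $P$, keeping their order, so as to collect all other vertices in one gap. If $M$ misses an edge of $P$, we can avoid $e$ in this way. So we may assume that $P\subseteq M$, and that the 40 middle vertices of $P$ form a subpath $P_0$ of an arm, without special vertices.

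Take the component of $M\cap Q$ that contains $P$, and delete the interior of $P_0$. This leaves two \emph{halves}, and
\claim{oneleg}{each half contains at most one entire leg.}
Indeed, two such legs and a third leg in the adjacent part of $P_0$ yield a comb at a hub, while the track uses $P_0$ on the other side of $e$.

\case{The case $p=2$.}
Here the hubs are the only neighbours of $Q$. No half contains a junction, since one of its three directions would avoid the hubs and thus contain three entire legs. So $P_0$ extends along its arm to a path $R$ that either runs between the hubs, or runs from a hub to the end of an outer arm. By~\eqref{oneleg}, $R$ carries at most two legs at vertices of $Q$, except that in the second case it may carry a third leg through the other hub.

Remove the part of $R$ in $Q$, with these legs. Two adjacent vertices of $P$, with legs along $P-e$, replace it. If a third leg is needed, we insert one more vertex of $P$ between the two and lead its leg through the other hub. Doing this in every copy finishes the case.

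\case{The case $p=1$.}
By~\eqref{hub}, both hubs lie on every track of $K'$. Let $\Lambda$ be the layer with left terminal $z$ and right terminal $z'$ that is induced by the hubs, the apices, and the components of $K-Z-\{z,z'\}$ without terminals. Put $\Lambda'=\Lambda-e$. Replacing $\Lambda$ in $K$ by $(\Lambda')^j$ gives a minor of $(K')^j$. So it suffices to replace one copy of $\Lambda$ at a time by a long chain of copies of $\Lambda'$.

The track of this chain passes each copy through a vertex of $P_0$, and it has legs at all hubs. A half can be put into any unused copy and joined to the track by an edge from its end in $P_0$ to a hub. An apex with a neighbour in $Q$ can be joined to the track in any unused copy.

Let $W$ be the $z$--$z'$-path in $(M\cap\Lambda)-Z$ if there is one, and $W=\{z,z'\}$ otherwise. A \emph{piece} is an edge of $M\cap\Lambda$ between $W$ and $Z$, or a component of $(M\cap\Lambda)-Z-W$ with its incident edges in $M$. Each piece has at most one edge to $W$. We \emph{lay out} $W$ as follows. Replace it by the whole track, or by two end segments of the track, respectively. Put each piece that does not contain $P_0$ into a copy of its own, keeping the order along $W$. If the piece was attached to $W$, join it to the track by following $W$, in that copy, to the nearest hub or vertex of $P$.

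If $e\in W$, we are done. Otherwise one piece $\Pi$ contains $P_0$. For the moment we keep $\Pi$ as an extra graph, attached to its apices and, if it had an edge to $W$, to the appropriate hub $u$ of the track. If it had none, let $u$ be a hub in the middle of the track. We reserve a long stretch on either side of $u$ where nothing else is attached. Lengthened legs are trimmed, and are moved off the track into unused copies of $P$. So each of the two stretches either lies on an arm or is unused. We have to dispose of $\Pi$.

\medskip
\emph{Suppose that one stretch is unused.} Let $R$ be the path in $\Pi$ from $u$ through $P_0$, or let $R=P_0$ if $\Pi$ is not attached to $u$. Lay out $R$ along the unused stretch, treating the parts of $\Pi$ attached to $R$ as we treated the pieces.

\medskip
\emph{Suppose that both stretches lie on arms and that $\Pi$ is attached to $u$.} Then $u$ is a junction. Let $R$ be the path from $u$ to $P_0$. By~\eqref{oneleg} and $|Z|\le3$, at most four subtrees branch off $R-u$. As two junctions are six legs apart, $R$ lies on one arm and these subtrees are legs.

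If none of them contains an apex, there is at most one. We then join $u$, in an adjacent copy, directly to a vertex of $P_0$, give this vertex a leg in $P_0$, and continue to the other half. If one of them contains an apex $a$, deleting $R-u$ with its legs frees $a$. We make $a$ the junction. Cut the two stretches into three disjoint paths and join each to $a$. The outer two continue the two arms on the track, and the middle one, with four legs, leads to the other half.

\medskip
\emph{Suppose finally that the stretches form a subpath $F$ of an arm and that $\Pi$ is not attached to $u$.} Divide $F$ into three disjoint long paths.

If $F$ and $P_0$ both lie on inner arms, use the outer thirds of $F$ to join the upper end of each to the lower end of the other. As in situation~(b), this gives a model, with the track supplying the legs.

If $F$ lies on an outer arm, end that arm in the upper third of $F$ and discard everything below. Use the middle third in place of $P_0$, if that is still needed.

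It remains that $F$ lies on an inner arm and $P_0$ on an outer arm. If the lower half is not attached to an apex, it is the end of the arm and has one leg, by~\eqref{oneleg}. We replace it by a leg in $P_0$ above $e$, so that $\Pi$ fits into a copy of $\Lambda'$ beside the track. If the lower half is attached to an apex $b$, then discarding everything below $P_0$ frees $b$. Lead $F$ through $b$ around its middle third, and use that third, with three legs, to finish the outer arm.

This completes the proof of Lemma~\ref{Tstable}.\qed

\section{Deciding the property}\label{sec:decide}

We use sequences again. The pathwidth in Lemma~\ref{periodic} depends on $k$, and we first remove this dependence.

\begin{lemma}\label{width}
If a tree $H$ does not have the edge-\EP, then $H$ is robust but not packable in some simple graph of pathwidth at most $3|H|^2$.
\end{lemma}
\begin{proof}
Take $G$ from Lemma~\ref{periodic}. We show that every robust pattern $J$ of $G$ has pathwidth at most $3|H|^2$. As there are only finitely many minor-minimal graphs of larger pathwidth, deleting a bounded edge set then gives the desired graph.

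Apply Lemma~\ref{decomp} to $J$, and choose patterns of the parts that together have a $J$-minor. Consider a part $L^m$ with $L$ proper. Its pattern is a minor of a fixed power of $L$. No such power has an $H$-minor, as $H$ is not packable, so they all have pathwidth at most $|H|-2$ by~\cite{BRST}. In a high power, the unions of a track or apex with the main component of a copy form a bramble of order $p+|Z|$. Hence $L$ has at most $2|H|$ terminals.

Moves keep a layer joined, so by Lemma~\ref{block} some full and joined pattern $K$ of $L$ is harmless. By Lemma~\ref{harmpack}, $K^3$ is packable in $L^m$. So is, therefore, the star whose leaves are the terminals.

Replace the pattern of each such part by this star. The resulting graph is packable in $G$. It thus has no $H$-minor, and has a path-decomposition with bags of size less than $|H|$. To every bag, add the leaves of all stars whose centres it contains. For each star, repeat one bag that contains its centre, and run through a path-decomposition of the replaced pattern there. All bags have size at most $3|H|^2$.
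\end{proof}

\emph{Cost monadic logic} extends monadic second-order logic by atoms $|Y|\le b$, with a single numerical variable $b$, that may only occur positively. A sentence assigns to a word the least $b$ for which it holds, or $\infty$ if there is none.

\begin{theorem}[Colcombet \cite{Col}]\label{cost}
Given two sentences of cost monadic logic over finite words, it is decidable whether the first is bounded on every set of words on which the second is bounded.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{decide}]
Let $\tau(G)$ be the least number of edges that meet all $H$-expansions in $G$. Let $g(G)$ be the maximum of $\tau(G-E(M))$ over all $H$-expansions $M\subseteq G$, or 0 if there is none. We claim that
\claim{test}{$H$ fails the edge-\EP{} if and only if $g$ is bounded and $\tau$ is unbounded on some set of simple graphs of pathwidth at most $3|H|^2$.}
One direction holds because $G$ has at most $g(G)+1$ edge-disjoint $H$-expansions. For the other, take $G$ from Lemma~\ref{width}. If $g(G)$ is unbounded, replace $G$ by $G-E(M)$ for a maximising $M$. Then $\tau$ stays unbounded, while the largest number of edge-disjoint expansions drops. That number is bounded, so eventually $g$ is bounded. This proves~\eqref{test}.

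Encode graphs of pathwidth at most $3|H|^2$ by words, as in Lemma~\ref{periodic}. The function $\tau$ is defined by the sentence ``some edge set $Y$ with $|Y|\le b$ meets all $H$-expansions''. The function that equals $g$ on simple graphs and $\infty$ elsewhere is defined by ``the graph is simple, and for every $H$-expansion $M$ some $Y$ with $|Y|\le b$ meets all $H$-expansions that are edge-disjoint from $M$''. So Theorem~\ref{cost} decides~\eqref{test}.
\end{proof}

\section{Open problems}

Bruhn, Heinlein and Joos~\cite{BHJ} conjecture that large pathwidth rules out the edge-\EP{} for all planar graphs. By Theorem~\ref{main}, no threshold below~5 is possible.

\begin{question}
Does any graph of pathwidth at least~$5$ have the edge-\EP?
\end{question}

Theorem~\ref{decide} does not give an explicit description of the trees with the property, and our proof of Theorem~\ref{main}\,(ii) gives no estimate for the function $f$. Both would be of interest. Our arguments also depend on the host graphs having bounded pathwidth, so they leave the following open.

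\begin{question}
Is it decidable whether a given planar graph has the edge-\EP?
\end{question}

\end{document}
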